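\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\oG}{\overline{G}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Tame homogeneous dynamical systems]{Tame homogeneous dynamical systems:\\ Lie groups and circles}
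\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{tame dynamical system, circular order, Hilbert's fifth problem, path lifting, flag manifold, universal minimal system}
\subjclass[2020]{Primary 37B05, 57S05; Secondary 22F30, 54H15}

\begin{abstract}
We prove that if a path connected group of homeomorphisms acts transitively and tamely on a finite dimensional compact metric space, then its closure is an extension of a finite power of $H_+(\T)$ by a Lie group. The proximal systems of this kind are exactly the products of circles and a flag manifold. We also describe the tame, finite dimensional, metrizable universal minimal systems of path connected Polish groups. One of the tools is a path lifting theorem for actions of Polish groups on finite dimensional spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This work is about the sources of tameness in topological dynamics. An action of a group $G$ on a compact metric space is \emph{tame} when every sequence in $G$ has a pointwise convergent subsequence. The notion goes back to K\"ohler \cite{Koh}. It is equivalent to representability on a Banach space not containing $l_1$ \cite{GM-rose} and to the absence of combinatorial independence \cite{KL}.

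On manifolds there are two familiar reasons for an action to be tame. One is linear algebra, which accounts for the actions of Lie groups on projective spaces and flag manifolds. The other is order: Glasner and Megrelishvili \cite{GM-c} proved that circularly ordered (c-ordered) systems are tame. Their result covers the action on the circle of the infinite dimensional group $H_+(\T)$ of all orientation preserving homeomorphisms. They asked which minimal systems are c-ordered, and asked for groups whose universal minimal system $M(G)$ is c-ordered or tame. We consider the following converse to their theorem.

\begin{question}\label{q:main}
Is every tame homogeneous system built from Lie group actions and circular orders?
\end{question}

For path connected groups and finite dimensional spaces the answer is positive. Below, \emph{transitive} means that there is only one orbit, and $\oG$ is the closure of $G$ in the homeomorphism group $H(X)$ with the topology of uniform convergence.

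\begin{thm}\label{t:main}
Let $X$ be a finite dimensional compact metric space and let $G\subset H(X)$ be a path connected group whose action is transitive and tame. Then there are an integer $0\le n\le\dim X$ and a factor map $\pi:X\to\T^n$ which induces an exact sequence
$$
1\longrightarrow N\longrightarrow \oG\longrightarrow H_+(\T)^n\longrightarrow 1,
$$
where $N$ is a Lie group whose orbits are the fibers of $\pi$. Moreover, $\oG=NS$ for a path connected normal subgroup $S$ which commutes with $N$, the map $\pi$ is a locally trivial bundle, and $X$ is a manifold.
\end{thm}

This is a theorem in the style of Hilbert's fifth problem. Montgomery and Zippin \cite{MZ} showed that a locally compact transitive group of homeomorphisms of a manifold is a Lie group. Here local compactness is replaced by tameness, and the only new ingredient in the conclusion is the c-ordered system $(H_+(\T),\T)$. No differentiability is assumed.

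In Section \ref{s:cons} we derive the following consequences.
\begin{enumerate}
\item If $H^1(X;\Z)=0$, or if the system is prime and $X$ is not a circle, then $\oG$ is a Lie group (Corollary \ref{c:Lie}).
\item The proximal systems covered by Theorem \ref{t:main} are exactly the products of a flag manifold and finitely many circles (Theorem \ref{t:prox}).
\item If $G$ is a path connected Polish group and $M(G)$ is tame, metrizable and finite dimensional, then $M(G)$ is a principal bundle with compact Lie structure group over the system $(H_+(\T)^n,\T^n)$ (Theorem \ref{t:MG}). So in this class all examples arise from compact groups and Pestov's example $M(H_+(\T))=\T$ \cite{Pest}.
\end{enumerate}

The general structure theorem for tame minimal systems is due to Glasner \cite{Gl-str}, and to Hoffmann and Zucker \cite{HZ} in the nonmetrizable case. It describes a system by extensions over a strongly proximal one, and gives no information on that base. Statement (2) determines the strongly proximal systems in our setting. For $X=\T$, where every action is tame, Theorem \ref{t:main} follows from the classification of Giblin and Markovic \cite{GiMa}, which was suggested by Ghys \cite{Ghys}. We use their theorem once. For closed transitive groups on the $2$-sphere see \cite{KT}.

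The proof studies stabilizers of finite sets. Dimension theory shows that they are large unless the group is a Lie group, while tameness forces their orbits to be small (Sections \ref{s:lift} and \ref{s:stab}). Playing these facts against each other we find a stabilizer which acts highly transitively on an interval (Section \ref{s:lines}). We then spread the order of this interval to a circle factor of $X$ (Sections \ref{s:circles} and \ref{s:proof}).

The use of the path topology and of dimension bounds comes from Gleason and Palais \cite{GP}. The expectation that lack of independence produces linear orders, and that these orders should then be compared and glued, is borrowed from model theory, especially from Simon's papers \cite{Si1,Si2}. No model theoretic result is used.

\section{Preliminaries}

We write $I=[0,1]$. A \emph{continuum} is a nonempty compact connected metrizable space, and a map is \emph{light} if its fibers contain no nondegenerate continua. Lie groups are finite dimensional and need not be connected. All actions are continuous. For $g\in H(X)$ put $\|g\|=\max_x\dist(gx,x)$. For the standard facts about Polish groups and analytic sets see \cite{Ke}.

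\subsection{Tame systems}

A sequence of real functions $f_k$ on a set is \emph{independent} if there are $a<b$ such that
$$
\bigcap_{k\in P}\{f_k<a\}\cap\bigcap_{k\in Q}\{f_k>b\}\ne\emptyset
$$
for all disjoint finite sets $P,Q$. A compact metric system $(G,X)$ is tame if and only if no family $\{f\circ g:g\in G\}$, $f\in C(X)$, contains an independent sequence. In this case each element of the enveloping semigroup is the pointwise limit of a sequence from $G$. See \cite{GM-rose,GM-c}. The groups $G$ and $\oG$ have the same enveloping semigroup, so $\oG$ acts tamely if $G$ does.

\subsection{The path topology}

A \emph{path in a group} always starts at the identity $e$. It is \emph{small} if it stays in a suitably small neighborhood of $e$, and it \emph{fixes} a point if all its values do.

For a Polish group $A$, the paths in $A$ form a Polish group $P(A)$ under uniform convergence. We denote by $A^\circ$ the path component of $e$, topologized as the quotient of $P(A)$ by the group of loops. It is a connected, locally path connected Polish group with the same paths as $A$. The endpoints of small paths form a base of neighborhoods of $e$ in $A^\circ$.

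An orbit $Hy$ of a Polish group $H$ always carries its Polish topology as a coset space of $H$. Thus $h\mapsto hy$ is an open map onto $Hy$. Diameters are measured in the ambient space.

\subsection{Some classical theorems}

We use the following results.
\begin{enumerate}
\item (Effros \cite{Ef}) If a Polish group acts transitively on a Polish space, then the orbit maps are open.
\item (Dimension theory \cite{En}) If a compact metric space $K$ has a light map into a metric space $Y$, then $\dim K\le\dim Y$. If $\dim K<r$, then any $r$ pairs of disjoint closed subsets of $K$ can be separated by partitions with empty intersection. This is impossible for the pairs of opposite faces of $I^r$. If two open sets cover $I^2$, then one of them contains an arc joining two opposite sides.
\item (Gleason and Palais \cite{GP}) A locally path connected topological group whose compact metrizable subsets have bounded dimension is a Lie group.
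\item (Yamabe \cite{Ya}) A path connected subgroup of a Lie group is an analytic subgroup.
\item (Montgomery and Zippin \cite[Ch.~VI]{MZ}) A second countable locally compact group acting faithfully and transitively on a finite dimensional, locally connected, compact metric space is a Lie group.
\item (Giblin and Markovic \cite{GiMa}) A closed transitive subgroup of $H_+(\T)$ which contains a nonconstant path is conjugate to the rotation group, or to the lift of $PSL_2(\R)$ or of $H_+(\T)$ to a finite cover of $\T$.
\item (Fort \cite{Fo}) An upper semicontinuous map from a Polish space to the nonempty closed subsets of a compact metric space is continuous at the points of a comeager set.
\item (Mountain climbing \cite{Wh}) If $f,g:I\to I$ are piecewise linear and fix $0$ and $1$, then $f\circ p=g\circ q$ for some continuous $p,q:I\to I$ which fix $0$ and $1$.
\end{enumerate}

\section{Paths in finite dimensional orbits can be lifted}\label{s:lift}

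In this section $H$ is a connected, locally path connected Polish group which acts on a finite dimensional compact metric space $Y$. Tameness plays no role.

\begin{defin}
An \emph{$r$-cube} is a continuous map $\kappa:I^r\to H$. It is \emph{essential at} $y\in Y$ if the map $s\mapsto\kappa(s)y$ is nonconstant on every continuum which meets two opposite faces of $I^r$. Every $0$-cube is essential.
\end{defin}

\begin{lem}\label{l:cube}
Let $\kappa$ be an $r$-cube which is essential at $y$.
\begin{enumerate}
\item $r\le\dim Y$.
\item There is $c>0$ such that $\diam\kappa(Q)y\ge c$ for every continuum $Q$ meeting two opposite faces.
\item If a path $\alpha$ in $Y$ stays close enough to $y$, then $\kappa(s)\alpha(t)$ is nonconstant on every continuum in $I^r\times I$ whose projection meets two opposite faces of $I^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Collapse each component of each fiber of $s\mapsto\kappa(s)y$ to a point. The resulting compact metric space has a light map into $Y$, and opposite faces have disjoint images in it. This gives (1). Assertion (2) follows from the compactness of the space of subcontinua of $I^r$. Assertion (3) follows from (2), because $\kappa(I^r)$ is equicontinuous.
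\end{proof}

\begin{thm}\label{t:lift}
Every orbit $Z=Hy$ is locally compact. For each neighborhood $U$ of $e$ there is a neighborhood $O$ of $y$ in $Z$ such that every path in $O$ starting at $y$ has the form $u(t)y$, where $u$ is a path in $U$. Consequently every path in $Z$ starting at $y$ lifts to $H$.
\end{thm}

\begin{proof}
Let $r$ be the largest integer such that every neighborhood of $e$ contains an $r$-cube essential at $y$. Choose a neighborhood $V$ of $e$ such that $V^2$ contains no essential $(r+1)$-cube. We may assume that $U$ is open and $U^2\subset V$. Take an essential $r$-cube $\kappa$ whose image $K\subset V$ is so small that
$$
C:=(K^{-1}K)^3\subset U.
$$
Let $O$ be an open neighborhood of $y$ in $Z$ such that Lemma \ref{l:cube}.3 applies to the paths in $O$. All paths in $O$ considered below start at $y$. Call such a path $\alpha$ \emph{anchored} if $\kappa(s)\alpha(t)$ is constant on some continuum $Q\subset I^r\times I$ which meets both $t=0$ and $t=1$.

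If $\alpha=uy$ for a path $u$ in $V$, then $\alpha$ is anchored, since the $(r+1)$-cube $\kappa(s)u(t)$ is not essential. A path in $O$ which is a uniform limit of anchored paths is anchored, as one sees by taking a limit of the continua.

\step{Claim 1: An anchored path $\alpha$ is a uniform limit of paths $uy$, with $u$ a path in $C$.}

Let $(s_0,0)\in Q$. Then
\begin{equation}\label{e:anch}
\alpha(t)=\kappa(s)^{-1}\kappa(s_0)y\qquad\text{for }(s,t)\in Q.
\end{equation}
Take a piecewise linear path $\xi\mapsto(s(\xi),\lambda(\xi))$ in the $\eps$-neighborhood of $Q$, from $(s_0,0)$ to the face $t=1$. Put $w(\xi)=\kappa(s(\xi))^{-1}\kappa(s_0)$. Then $w(\xi)y\approx\alpha(\lambda(\xi))$, where $\approx$ denotes an error which tends to $0$ uniformly with $\eps$. All the group elements and points which occur lie in fixed compact subsets of $H$ and $Z$, so applying these elements preserves $\approx$.

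We must remove the backtracking of $\lambda$. The set where $\lambda$ is smaller than its running maximum $\lambda^*$ consists of finitely many intervals $(a,b)$, and $\lambda(a)=\lambda(b)=\max_{[a,b]}\lambda$ for each of them. Apply the mountain climbing theorem on the two sides of a minimum point of $\lambda$ in $[a,b]$. We get $p,q:I\to[a,b]$ with
$$
p(0)=q(0),\qquad p(1)=a,\qquad q(1)=b,\qquad\lambda\circ p=\lambda\circ q.
$$
Hence $w(p(v))^{-1}w(q(v))y\approx y$ for all $v\in I$. Replace $w|_{[a,b]}$ by the curve
$$
v\mapsto w(a)\,w(p(v))^{-1}w(q(v)),
$$
which runs in $C$ from $w(a)$ to $w(b)$. The resulting path $w^*$ satisfies $w^*(\xi)y\approx\alpha(\lambda^*(\xi))$. The nondecreasing map $\lambda^*$ is a uniform limit of homeomorphisms of $I$. A reparametrization of $w^*$ now proves the claim.

\step{Claim 2: Every path $\alpha$ in $O$ is anchored.}

Nearby points of $Z$ are joined by the trajectories of small paths in $H$. So $\alpha$ is a uniform limit of paths $\gamma y$, with $\gamma$ a possibly long path in $H$, and we may assume that $\alpha=\gamma y$. Choose $0=t_0<\dots<t_k=1$ such that $\gamma(t)\gamma(t_j)^{-1}\in U$ on $[t_j,t_{j+1}]$. Suppose that $\alpha|_{[0,t_j]}$ is anchored, and approximate it by paths $uy$ as in Claim 1. Continue each $u$ to $[t_j,t_{j+1}]$ by the formula $\gamma(t)\gamma(t_j)^{-1}u(t_j)$. The continued paths lie in $UC\subset V$, and their trajectories converge to $\alpha|_{[0,t_{j+1}]}$. So this restriction is anchored too, and the claim follows by induction.

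\smallskip
By \eqref{e:anch} and Claim 2, the path component of $y$ in $O$ is contained in the compact set $K^{-1}Ky$. This component is open. Hence $Z$ is locally compact.

To get exact lifts, fix a complete metric on $H$. Apply the construction successively to neighborhoods $U=U_1,U_2,\dots$, obtaining compact sets $C_j\subset U_j$ and neighborhoods $O_j$ shrinking to $y$. Let $\delta>0$ be smaller than the distance from $C_1$ to $H\setminus U$. Choose $U_{j+1}$ so that $\dist(gh,g)<2^{-j}\delta$ for all $g\in C_1\cdots C_j$ and $h\in U_{j+1}$. Given a path $\alpha_1$ in $O_1$, the two claims provide paths $u_j$ in $C_j$ such that $\alpha_{j+1}:=u_j^{-1}\alpha_j$ lies in $O_{j+1}$. The products $u_1\cdots u_j$ converge uniformly to a path $u$ in $U$, and $uy=\alpha_1$. An arbitrary path is lifted by subdividing it.
\end{proof}

\begin{cor}\label{c:lift} \
\begin{enumerate}
\item Let $K$ be a continuum in the stabilizer of $y$, with $e\in K$. Then each element of $K$ is a limit of endpoints of paths which fix $y$.
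\item Suppose that $T\subset Y$ is finite and that every path in $H$ which fixes $T$ acts trivially on $Y$. Then the quotient of $H$ by the kernel of the action is a Lie group.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $k\in K$ and let $U,O$ be as in the theorem, with $O$ open. The open set $\{h:hy\in O\}$ contains $K$, so it contains a path $\gamma$ ending at $k$. Lift $\gamma y$ to a path $u$ in $U$. Then $u^{-1}\gamma$ fixes $y$ and ends in $U^{-1}k$.

(2) The quotient $L$ is again Polish, connected and locally path connected. Let $\gamma$ be a path in $L$ which fixes $T$, and let $y\in Y$. The path $\gamma(t)(T,y)$ lifts to $H$. The lift fixes $T$, hence $y$. So $\gamma$ is trivial. By (1), the stabilizer of $T$ in $L$ contains no nondegenerate continuum. Thus $l\mapsto lT$ is light, and the compact subsets of $L$ have dimension at most $|T|\dim Y$. Now apply the theorem of Gleason and Palais.
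\end{proof}

\section{Stabilizers of finite sets}\label{s:stab}

From here to the end of Section \ref{s:proof}, $X$ and $G$ are as in Theorem \ref{t:main}. We may assume that $X$ is not a singleton, so $d:=\dim X\ge1$. We replace $G$ by the Polish group $(\oG)^\circ$, which has the same closure. By the theorem of Effros the orbit maps $G\to X$ are open. In particular $X$ is locally path connected.

A \emph{circle factor} is a factor of $(G,X)$ which is homeomorphic to $\T$. Two factors are identified when they define the same equivalence relation on $X$. By a \emph{point} we mean a point of the disjoint union of $X$ and all its circle factors. The letters $B,E,F$ denote finite sets, or tuples, of points.

Let $G_F$ be the group $A^\circ$, where $A$ is the pointwise stabilizer of $F$ in $\oG$. Let $\hull F$ be the set of all points fixed by $G_F$. We write $G_{F,p}$, $\hull{F,E}$ and so on for unions. Clearly $G_{gF}=gG_Fg^{-1}$ and $\hull{gF}=g\hull F$. Also $E\subset\hull F$ implies $\hull E\subset\hull F$.

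\subsection{Stabilizers are large}

\begin{defin}
A sequence of points $p_1,\dots,p_M$ is \emph{free over} $F$ if $p_i\notin\hull{F,p_1,\dots,p_{i-1}}$ for every $i$.
\end{defin}

\begin{lem}\label{l:count}
Let $p_1,\dots,p_M$ be free over $F$. There is $\eta>0$ such that, whenever $d|E|<M$, one of the orbits $G_{F,E}\,p_i$ has diameter at least $\eta$. In particular, if all $p_i$ lie in $\hull{F,E}$, then $M\le d|E|$.
\end{lem}

\begin{proof}
The group $G_{F,p_1,\dots,p_{i-1}}$ contains arbitrarily small paths $\gamma_i$ with $\gamma_i(1)p_i\ne p_i$. Put $\kappa(t)=\gamma_1(t_1)\cdots\gamma_M(t_M)$, so that $\kappa(t)p_i=\gamma_1(t_1)\cdots\gamma_i(t_i)p_i$. Choose $\gamma_M,\dots,\gamma_1$ in this order, each much smaller than those already chosen. Then $\kappa(a)p_i\ne\kappa(b)p_i$ whenever $a_i=0$ and $b_i=1$. By compactness there is $\eta>0$ such that $\kappa(a)^{-1}\kappa(b)$ moves $p_i$ by more than $\eta$, for all such $i,a,b$.

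The tuple $E$ lies in a compact $G$-space of dimension at most $d|E|<M$. So $\kappa$ is not essential at $E$, and $\kappa(t)E$ is constant on a continuum $Q$ containing such a pair $a,b$. Apply Corollary \ref{c:lift}.1 to the continuum $\kappa(a)^{-1}\kappa(Q)\subset G_F$.
\end{proof}

Taking a maximal free sequence we obtain, for any $F$ and $E$:
\begin{equation}\label{e:basis}
\text{every set }D\subset\hull E\text{ has a finite subset }T\text{ with }D\subset\hull{F,T}.
\end{equation}

\subsection{Stabilizers have small orbits}

Tameness enters the proof of Theorem \ref{t:main} only through the next lemma. The argument is a standard one; compare \cite{Tal,KL}.

\begin{lem}\label{l:tame}
For every $\eta>0$, every nonempty open set $W\subset X$ contains nonempty open sets $W_1,\dots,W_m$ such that $\min_i\diam gW_i<\eta$ for all $g\in G$.
\end{lem}

\begin{proof}
Fix $f\in C(X)$ and $a<b$. Say that $g$ \emph{splits} a set $U$ if $gU$ meets both $\{f<a\}$ and $\{f>b\}$. Each nonempty open set contains a finite family of nonempty open sets which are not all split by any single $g$. Otherwise we could choose $g_1,g_2,\dots$ so that $g_{k+1}$ splits all the $2^k$ open pieces determined by $g_1,\dots,g_k$, and the sequence $f\circ g_k$ would be independent.

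There are finitely many triples $(f,a,b)$ such that every set of diameter at least $\eta$ meets both $\{f<a\}$ and $\{f>b\}$ for one of them. Apply the previous paragraph to $W$ and the first triple, then to each resulting set and the second triple, and so on. The sets obtained at the last stage are as required.
\end{proof}

\begin{prop}\label{p:block}
For every $x\in X$ and $\eps>0$ there are $\delta>0$ and nonempty open sets $O_1,\dots,O_k\subset B(x,\eps)$ such that
$$
\diam G_E\,y<\eps\qquad\text{for all }E\in O_1\times\dots\times O_k\text{ and }y\in B(x,\delta).
$$
\end{prop}

\begin{proof}
Put $\eta=\eps/10$ and $V=\{g\in G:\|g\|<\eta\}$. Choose $\delta<\eta$ such that any point of the closure of $A:=B(x,\delta)$ can be moved to any other by an element of $V$. Let $A'=\{y:2\eta<\dist(y,x)<4\eta\}$. Suppose that the assertion fails for this $\delta$.

\step{Claim: If $U\subset A$ and $U_1,\dots,U_j\subset A\cup A'$ are nonempty and open, then some $h\in G$ fixes a point of each $U_i$ and satisfies $hU\cap A'\ne\emptyset$.}

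By compactness there is a finite $L\subset V$ with $A\subset\bigcup_{l\in L}l^{-1}U$. By our assumption there are a tuple $E$, with a point in each of the sets $l^{-1}U_i$, and a point $y\in A$ such that $\diam G_Ey\ge\eps$. Take $l\in L$ with $ly\in U$. The group $G_{lE}$ fixes a point of each $U_i$. Its orbit through $ly$ is connected and has diameter at least $8\eta$, so it meets $A'$. This proves the claim.

\smallskip
Let $W_1,\dots,W_m\subset A$ be given by Lemma \ref{l:tame}. Suppose that $gW_i$ meets $A$ for all $i$ and meets $A'$ for $i\le j$. Apply the claim to $U=gW_{j+1}\cap A$ and to the list of all these intersections. Then $hg$ has the same property with $j+1$ in place of $j$. Starting from $g=e$ we arrive at an element with $\diam gW_i>\eta$ for all $i$, a contradiction.
\end{proof}

Cover $X$ by finitely many of the balls $B(x,\delta)$ and concatenate the tuples. This gives:

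\begin{cor}\label{c:block}
For every $\eps>0$ there is a nonempty open set of tuples $E$, in some power of $X$, such that all the orbits of $G_E$ in $X$ have diameter less than $\eps$.
\end{cor}

We fix nonempty finite sets $F_1\subset F_2\subset\cdots$ in $X$ such that the orbits of $G_{F_m}$ in $X$ have diameter less than $1/m$.

\subsection{Rigid and flexible orbits}

\begin{defin}
An orbit $Z$ of $G_F$ is called an \emph{orbit over} $F$. It is \emph{rigid} if $\hull E$ contains a nonempty open subset of $Z$ for some $E$. Otherwise it is \emph{flexible}.
\end{defin}

\begin{lem}\label{l:rigid}
If $Z\subset X$ is a rigid orbit over $F$, then $Z\subset\hull{F,F_m}$ for some $m$.
\end{lem}

\begin{proof}
For a nonempty open $O\subset Z$ let $K(O)$ be the path component of $e$ in the pointwise stabilizer of $O$ in $G_F$. Let $O_0\subset\hull E$ be nonempty and open. Suppose that $O_0\supset O_1\supset\dots\supset O_M$ and $K(O_{j-1})\ne K(O_j)$ for all $j$. Choose $p_j\in O_{j-1}$ which is moved by $K(O_j)$. Then $p_M,\dots,p_1$ is free over $F$, so $M\le d|E|$.

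Hence there is $O\subset O_0$ such that $K(O')=K(O)$ for all nonempty open $O'\subset O$. The translates of $O$ have the same property. For $h\in G_F$ near $e$ we get
$$
hK(O)h^{-1}=K(hO)=K(O\cap hO)=K(O).
$$
So $K(O)$ is normal in $G_F$, and therefore fixes $Z$ pointwise. By \eqref{e:basis}, $K(O)=G_{F,T}$ for a finite $T\subset O$. By Corollary \ref{c:lift}.2, $G_F$ acts on the closure of $Z$ through a Lie group. The images of the groups $G_{F,F_m}$ in it form a decreasing sequence of analytic subgroups, which must stabilize. The stable subgroup has orbits of diameter zero.
\end{proof}

\section{Every flexible orbit contains a line}\label{s:lines}

A \emph{line over} $F$ is a flexible orbit over $F$ which is homeomorphic to $\R$.

Let $Z$ be a flexible orbit over $F$ which is a $1$-manifold, and let $F'\supset F$. A nontrivial orbit of $G_{F'}$ in $Z$ contains an interval, so it is open. Thus these orbits are the components of the dense open set $Z\setminus\hull{F'}$. By the theorem of Effros they carry the topology induced from $Z$, so they are flexible. They are lines over $F'$, unless $Z$ is a circle which misses $\hull{F'}$. We use this remark without further mention.

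\subsection{Existence of lines}

\begin{thm}\label{t:line}
Every flexible orbit $Z_0\subset X$ over a set $B$ contains a line over some $F\supset B$.
\end{thm}

\begin{proof}
Define the \emph{rank} of an orbit $G_Fz$ as the largest $r$ such that $G_F$ contains an $r$-cube essential at $z$. It does not depend on the choice of $z$ in the orbit. Among the flexible orbits $Z\subset Z_0$ over sets $F\supset B$ choose one of least rank $r$. Then $r\ge1$. Write $H=G_F$.

\step{Step 1: If $F'\supset F$ and $z\in Z$, then the orbit $G_{F'}z$ is either open in $Z$ or rigid.}

Suppose that it is flexible. Then $G_{F'}$ contains an $r$-cube $\kappa$ essential at $z$. For a small path $\gamma$ in $H$, the cube $\kappa(s)\gamma(t)$ is not essential at $z$. By Lemma \ref{l:cube}.3 we get $\kappa(s)z=\kappa(s')\gamma(1)z$ for some $s,s'$. So $\gamma(1)z\in G_{F'}z$. These points $\gamma(1)z$ fill a neighborhood of $z$ in $Z$.

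\step{Step 2: If $r\ge2$, then there are $E\supset F$ and a compact set $K\subset Z\cap\hull E$ such that $\{h\in H:K\cap hK\ne\emptyset\}$ has nonempty interior.}

Let $\kappa$ be a $2$-cube in $H$ essential at $z\in Z$. Put $\sigma(s)=\kappa(s)z$ and let $c$ be as in Lemma \ref{l:cube}.2. Choose $F'\supset F$ such that the orbits of $G_{F'}$ in $X$ have diameter less than $c/2$. Let $W$ be the complement in $Z$ of the union of the open $G_{F'}$-orbits. For $h\in H$ near $e$, a connected subset of $Z\setminus hW$ lies in a single orbit of $G_{hF'}$, so it has diameter less than $c$. Thus the open set $\sigma^{-1}(Z\setminus hW)$ contains no arc joining opposite sides of $I^2$. Two such sets cannot cover $I^2$. Therefore $\sigma(I^2)$ meets $W\cap hW$.

Let $W_0$ be the intersection of $W$ with a compact neighborhood of $\sigma(I^2)$ in $Z$. Then $W_0\cap hW_0\ne\emptyset$ for all $h$ near $e$. By Step 1 and Lemma \ref{l:rigid}, $W_0$ is the increasing union of the compact sets $K_m=W_0\cap\hull{F',F_m}$. So the closed sets $\{h:K_m\cap hK_m\ne\emptyset\}$ cover a neighborhood of $e$. By Baire's theorem one of them has interior.

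\step{Step 3: $r=1$.}

Otherwise take $E$ and $K$ from Step 2. There are nonempty open $U,V\subset H$ such that $aK\cap bK\ne\emptyset$ for all $(a,b)\in U\times V$. Let $a_1,a_2,\dots$ be dense in $U$, and put $E_m=a_1E\cup\dots\cup a_mE$. For $b\in V$ consider
$$
D_b=bK\cap\bigcup_i a_iK\subset\hull{bE}.
$$
By \eqref{e:basis}, $D_b\subset\hull{F,T}$ for a finite $T\subset D_b$. Since $a_iK\subset\hull{a_iE}$, we have $T\subset\hull{E_m}$ for some $m$, and then $D_b\subset\hull{E_m}$. By Baire's theorem, one value of $m$ serves for all $b$ in a dense subset $V_*$ of a nonempty open set $V'\subset V$.

By Fort's theorem the map $(a,b)\mapsto aK\cap bK$ has a point of continuity $(a,b)\in U\times V'$. Take $p\in aK\cap bK$. For $h$ near $e$, the pair $(ha,hb)$ is also a point of continuity in $U\times V'$. Hence $hp$ is a limit of points from the sets $a_iK\cap b'K$ with $b'\in V_*$. It follows that $hp\in\hull{E_m}$. So $\hull{E_m}$ contains a neighborhood of $p$ in $Z$, contrary to flexibility.

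\step{Step 4: $Z$ is a $1$-manifold.}

The space $Z$ contains an arc $J$. By Theorem \ref{t:lift} it can be parametrized as $\beta(s)z$, with $\beta$ a path in $H$. Let $\gamma$ be a path in $H$ such that $\|\gamma(t)\|$ is always less than half the distance between the ends of $J$. The $2$-cube $\gamma(t)\beta(s)$ is not essential at $z$. So $\gamma(t)\beta(s)z$ takes a constant value $p$ on a continuum joining two opposite sides, and these sides must be $t=0$ and $t=1$. Thus there is $p\in J$ with $\gamma(t)^{-1}p\in J$ for all $t$.

Suppose that $J$ has empty interior in $Z$. For each $p\in J$ there is a path $\gamma_p$, as small as above, with $\gamma_p(1)^{-1}p\notin J$. The same path works for the points near $p$, so finitely many paths suffice for all of $J$. Running through them one after another, forth and back, we get a path $\gamma$ which contradicts the previous paragraph. Hence $J$ has an interior point, and by homogeneity $Z$ is a $1$-manifold.

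If $Z$ is a circle, add one of its points to $F$ and pass to a nontrivial orbit in $Z$.
\end{proof}

\subsection{Links}

A \emph{link over} $F$ is a $G_F$-equivariant homeomorphism between two, possibly equal, lines over $F$.

\begin{lem}\label{l:link}
Let $Z=G_Fp$ be a line over $F$.
\begin{enumerate}
\item There is a continuous map $s:Z\to G_F$ with $s(p)=e$ and $s(z)p=z$. The stabilizer of $p$ in $G_F$ equals $G_{F,p}$.
\item If $G_Fq$ is a line and $q\in\hull{F,p}$, then $hp\mapsto hq$ is a link over $F$. In particular $p\in\hull{F,q}$.
\item For every nondegenerate compact interval $J\subset Z\cong\R$ and every $k$ there is $\eta>0$ such that $\hull{F,E}\cap J$ is not $\eta$-dense in $J$ whenever $|E|\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $s$ is obtained by lifting paths. If a path $\gamma$ in $G_F$ ends at an element $h$ with $hp=p$, then the path $s(\gamma(t)p)^{-1}\gamma(t)$ fixes $p$ and ends at $h$.

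(2) By (1) the map is well defined. It is continuous, open and onto. A continuous open map $\R\to\R$ is injective.

(3) By flexibility the interior of $J$ contains a sequence of length $dk+1$ which is free over $F$. Apply Lemma \ref{l:count} to it, noting that an orbit of $G_{F,E}$ cannot cross a point of $\hull{F,E}$.
\end{proof}

The next result says that all dependence between points of lines is binary.

\begin{prop}\label{p:binary}
Suppose that the orbits $G_Fp_1,\dots,G_Fp_m$ are lines and that $p_1,\dots,p_m$ is not free over $F$. Then for some $i\ne j$ a link over $F$ takes $p_i$ to $p_j$.
\end{prop}

\begin{proof}
Take a minimal subfamily in which some member $q$ lies in $\hull{F,\text{the other members}}$. If it has two members, we are done by Lemma \ref{l:link}.2. Suppose that it has at least three. Let $x,p$ be two members other than $q$, and let $E$ consist of $F$ and the remaining members. Then
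$$
q\in\hull{E,x,p},\qquad p,q\notin\hull{E,x},\qquad x,q\notin\hull{E,p}.
$$
By Lemma \ref{l:link}.2, there is a link $\tau$ over $E\cup\{x\}$ with $\tau p=q$. By the same lemma over $E\cup\{p\}$, we have $x\in\hull{E,p,q}$.

Fix a compact interval $J$ around $p$ in the domain of $\tau$. Take $h\in G_E$ close to $e$ with $hx\ne x$, and put
$$
\sigma=\tau^{-1}h\tau h^{-1}.
$$
The maps $\sigma^{\pm1}$ are defined on $J$, and tend uniformly to the identity there as $h\to e$.

We claim that $\sigma$ has no fixed point $z\in J$. Otherwise $h\tau h^{-1}z=\tau z$. Choose $l,l'\in G_{E,x}$ with $lp=z$ and $l'p=h^{-1}z$. Then $l^{-1}hl'\in G_E$ fixes $p$ and $q$, but moves $x$. By Lemma \ref{l:link}.1, applied twice, it belongs to $G_{E,p,q}$. This contradicts $x\in\hull{E,p,q}$.

So the iterates of $p$ under $\sigma$ and $\sigma^{-1}$ run to the two ends of $J$ in small steps. The group $G_{E,x,hx}$ commutes with $\tau$ and with $h\tau h^{-1}$. Hence these iterates lie in $\hull{E,x,hx,p}$. For $h$ close enough to $e$ this contradicts Lemma \ref{l:link}.3, applied over $E$ with $k=3$.
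\end{proof}

\begin{cor}\label{c:free}
Let $Z$ be a line over $F$. Every $p\in Z$ has a neighborhood in which all sequences of distinct points are free over $F$. Consequently $\hull{F,E}\cap Z$ is closed and discrete in $Z$ for every $E$, and there are only countably many links between two given lines over $F$.
\end{cor}

\begin{proof}
Otherwise Proposition \ref{p:binary} gives points $a_k\ne b_k$ tending to $p$ and links $\tau_k:Z\to Z$ with $\tau_ka_k=b_k$. These links have no fixed points, since they commute with a transitive group. Also $\tau_kz=s(z)s(a_k)^{-1}b_k\to z$ uniformly on compact sets. The $\tau_k$-orbit of $p$ lies in $\hull{F,p}$, which contradicts Lemma \ref{l:link}.3.

Discreteness now follows from Lemma \ref{l:count}. A link defined on $Z$ is determined by its value at $p$, which lies in $\hull{F,p}$.
\end{proof}

\section{From lines to circle factors}\label{s:circles}

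\subsection{Standard circles}

\begin{defin}
A circle factor $T$ is \emph{standard} if every sequence of distinct points of $T$ is free over $\emptyset$.
\end{defin}

In this case $G$ is transitive on the positively oriented $m$-tuples of $T$, for every $m$. By Lemma \ref{l:count} all the sets $\hull F\cap T$ are finite, so $T$ is a flexible orbit. If $F$ meets $X$, then $\hull F\cap T$ is nonempty and its complementary arcs are lines over $F$.

\begin{lem}\label{l:standard}
Let $T$ be a standard circle.
\begin{enumerate}
\item Every link between two arcs of $T$ is the identity.
\item Let $Z$ be a line over $F$, or a standard circle (with $F=\emptyset$). Any two links from subintervals of $Z$ into $T$, over sets containing $F$, agree on their common domain.
\item There is no link between arcs of two distinct standard circles.
\item If $F$ meets $X$, then every sequence of distinct points which lie in standard circles and outside $\hull F$ is free over $F$. There are at most $d$ standard circles.
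\end{enumerate}
\end{lem}

\begin{proof}
(1) If a link $\tau$ over $F$ is not the identity, then there is an arc $J$ with $J\cap\tau J=\emptyset$. Take a set $E\subset J$ of $M$ points. The points of $\tau E$ are free over $E$ and lie in $\hull{E,F}$. For $M>d|F|$ this contradicts Lemma \ref{l:count}.

(2) Let $\tau,\tau'$ be links over $F',F''$. They restrict to links on each line over $F'\cup F''$ in the common domain, and they agree there by (1). The union of these lines is dense in the common domain.

(3) Suppose that an arc of $T$ is linked to an arc of $T'$. By (2), the union of all such links is a continuous injective map. It is $G$-equivariant, so it is an isomorphism $\tau:T\to T'$. Let $\pi,\pi'$ be the factor maps. The set $\{(\tau\pi(y),\pi'(y)):y\in X\}$ is a compact orbit in $T'\times T'$, so it is the diagonal. Hence the two factors coincide.

(4) The first assertion follows from (1), (3) and Proposition \ref{p:binary}. Let $\pi_1,\dots,\pi_n$ be the factor maps onto distinct standard circles. They are open, so there is $y\in X$ with $\pi_i(y)\notin\hull F$ for all $i$. These $n$ points are free over $F$ and lie in $\hull{F,y}$. Thus $n\le d$.
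\end{proof}

\subsection{Construction of a standard circle}

\begin{thm}\label{t:circle}
Let $Z\subset X$ be a line over a set $F$ which meets $X$. Let $J_*$ be an open interval in $Z$, $z_0\in J_*$ and $\eps>0$. Then there are a standard circle $\pi:X\to T$, points $a\in J_*$ and $y_0\in B(z_0,\eps)$, and a link over some $B\supset F$ which takes $a$ to $\pi(y_0)$.
\end{thm}

\begin{proof}
\emph{Step 1: A function from an open part of $X$ to the line.}

Take a compact interval $J\subset J_*$ around $z_0$. We may assume that $\eps<\diam J$. Let $O_1,\dots,O_k\subset B(z_0,\eps)$ be given by Proposition \ref{p:block}. For each $E\in\prod O_i$ the set $\hull{F,E}$ meets $J$, since otherwise $J$ would lie in the orbit $G_{F,E}z_0$. Add to $F$ points of $O_1,O_2,\dots$, one at a time, for as long as this can be done without creating a fixed point in $J$. The process stops at a set $B\supset F$ and an open set $O=O_i$ such that
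$$
\hull B\cap J=\emptyset,\qquad\hull{B,y}\cap J\ne\emptyset\quad\text{for all }y\in O.
$$
Replace $Z$ by the line over $B$ which contains $J$, and identify it with $\R$. Put $\Phi(y)=\hull{B,y}\cap Z$. This is a closed discrete set, by Corollary \ref{c:free}.

For $u<v$, the set $\Phi(y)$ misses $[u,v]$ if and only if some path in $G_B$ fixes $y$ and carries $u$ to $v$. This is an analytic condition on $y$. By Baire's theorem there are $u<v<\min J$ in $J_*$ for which it holds on a nonmeager subset of $O$. On this subset define the Baire measurable function
$$
\varphi(y)=\min\big(\Phi(y)\cap[u,\infty)\big)\in[v,\max J].
$$
After shrinking $O$ we may assume that $\varphi$ is defined and continuous on a comeager set $Y\subset O$. Since $\Phi(hy)=h\Phi(y)$ for $h\in G_B$, we have
\begin{equation}\label{e:equiv}
\varphi(hy)=h\varphi(y)
\end{equation}
whenever $y,hy\in Y$ and $h\in G_B$ is so close to $e$ that $h^{\pm1}v>u$. It follows that $\varphi$ is not constant on any nonempty relatively open subset of $Y$. So its fibers are nowhere dense.

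\step{Step 2: Small translates of $\varphi$ define the same order.}

Let $f,f'$ be real functions, defined and continuous on comeager subsets of an open set $U$. Call them \emph{comonotone on} $U$ if
$$
(f(y)-f(y'))(f'(y)-f'(y'))\ge0
$$
wherever this is defined. Fix an open neighborhood $V$ of $e$ in $G$ and a nonempty open set $O'$ with $VO'\subset O$.

We claim that among any $g_0,\dots,g_d\in V$ there are two such that $\varphi g_i$ is comonotone with $\varphi g_j$ or with $-\varphi g_j$ on some nonempty open subset of $O'$. Put $B'=\bigcup_ig_i^{-1}B$ and
$$
q_i(y)=g_i^{-1}\varphi(g_iy)\in g_i^{-1}Z\cap\hull{B',y}.
$$
The sets $\hull{B'}\cap g_i^{-1}Z$ are countable. So for a comeager set of $y\in O'$ all the points $q_i(y)$ are defined and lie on lines over $B'$. By Lemma \ref{l:count} these $d+1$ points are not free over $B'$. By Proposition \ref{p:binary}, $q_j(y)=\tau q_i(y)$ for some $i\ne j$ and some link $\tau$ over $B'$. There are only countably many possibilities for $(i,j,\tau)$, so one of them occurs for a somewhere dense set of $y$. Since $\tau$ is monotone, the claim follows.

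Now fix a function $f=\pm\varphi g'$ with $g'\in V$, and a nonempty open $U\subset O'$. Let $A(f,U)$ be the set of $g\in V$ for which $\varphi g$ and $f$ are comonotone on $U$. This set is closed in $V$. Indeed, if $g$ is not in it, then there are nonempty open $U',U''\subset U$ on which the values of $\varphi g$ and of $f$ are strictly ordered in opposite ways. For $\tilde g$ near $g$ the same holds for $\varphi\tilde g$ on $U'\cap\tilde g^{-1}gU'$ and $U''\cap\tilde g^{-1}gU''$.

If all the sets $A(f,U)$ were nowhere dense, then, letting $U$ run over a countable base, we could choose $g_0,\dots,g_d$ successively so as to contradict the claim. So some $A(f,U)$ has an interior point $\tilde g$. Since $f$ is nowhere locally constant, two functions which are comonotone with $f$ on $U$ are comonotone with each other. Replace $U$ by $\tilde gU$. We obtain a nonempty open set $U\subset O$ and a neighborhood $V_1$ of $e$ in $G$ such that
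\begin{equation}\label{e:comon}
\varphi g\text{ and }\varphi\text{ are comonotone on }U\text{ for all }g\in V_1.
\end{equation}

\step{Step 3: $\varphi$ extends continuously to $U$.}

Suppose that at some $y\in U$ the lower and upper limits of $\varphi$ are $b<b'$. Choose $g\in V_1$ with $gy\in Y$. Let $y'\in U\cap Y\cap g^{-1}Y$ satisfy $b<\varphi(y')<b'$. Comparing $y'$ with points near $y$ by means of \eqref{e:comon}, we find that $\varphi(gy')=\varphi(gy)$. But such points $y'$ form a nonmeager set, as one sees by applying \eqref{e:equiv} with a small $h$ such that $b<hb<b'$. This is impossible, because the fibers of $\varphi$ are nowhere dense.

So we may regard $\varphi$ as a continuous function on $U$. Properties \eqref{e:equiv} and \eqref{e:comon} persist by continuity, and \eqref{e:equiv} shows that $\varphi$ is open. Moreover, if $g\in V_1$ and $y,y',gy,gy'\in U$, then
\begin{equation}\label{e:level}
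\varphi(y)=\varphi(y')\ \Longrightarrow\ \varphi(gy)=\varphi(gy').
\end{equation}
Indeed, if $\varphi(gy)<\varphi(gy')$, then moving $y$ slightly so as to increase $\varphi(y)$ violates \eqref{e:comon}.

\step{Step 4: A closed subgroup of codimension one.}

Fix $y_0\in U$ and put $a=\varphi(y_0)\in J_*$. Take a symmetric open neighborhood $V_2$ of $e$ with $V_2^2\subset V_1$ and $V_2^2y_0\subset U$. Let
$$
D=\{g\in V_2:\varphi(gy_0)=a\},
$$
and let $P$ be the group generated by $D$. The set $D$ is nowhere dense, because $g\mapsto\varphi(gy_0)$ is continuous and open. By \eqref{e:level}, $D$ is symmetric and $\varphi(gy_0)=a$ on $D^2$. Furthermore, if $g,g'\in D^2$ and $g^{-1}g'\in V_2$, then $g^{-1}g'\in D$. Hence $D^2$, and by induction every $D^k$, is covered by countably many left translates of $D$. So $P$ is meager. It contains the connected groups $G_{y_0}$ and $G_{B,a}$, since $D$ contains their small elements.

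Let $s:Z\to G_B$ be as in Lemma \ref{l:link}.1, with $s(a)=e$. By \eqref{e:equiv}, every $g\in G$ near $e$ can be written as
\begin{equation}\label{e:dec}
g=s(b)k,\qquad b=\varphi(gy_0),\quad k\in D.
\end{equation}
Suppose that $s(b)\in P$ for some $b\ne a$ in the neighborhood of $a$ given by Corollary \ref{c:free}. Then $G_{B,a}b$ is open in $Z$, so $G_{B,a}s(b)G_{B,a}$ is open in $G_B$. Hence $P\supset G_B$. By \eqref{e:dec}, $P$ is then open, which is absurd.

Thus $P$ coincides with $D$ near $e$. It is locally closed, hence closed. Put $L=G/P$. The $G_B$-equivariant map
$$
\lambda:Z\to L,\qquad ha\mapsto hP,
$$
is continuous, is open by \eqref{e:dec}, and is injective near $a$. So it is a local homeomorphism, and $L$ is homeomorphic to $\R$ or to $\T$. We orient $L$. The connected group $G$ preserves the orientation.

\step{Step 5: The circle factor.}

For $y\in X$ let $\Sigma_y=\{gP:gy_0=y\}$. Then $g\Sigma_y=\Sigma_{gy}$, and the stabilizer of $y$ in $G$ is transitive on $\Sigma_y$. Since $G_{y_0}\subset P$, the group $G_y$ fixes $\Sigma_y$ pointwise. As $\lambda$ has discrete fibers, it follows that $\lambda^{-1}\Sigma_y\subset\hull{B,y}$. So $\lambda(a)$ is not an accumulation point of any $\Sigma_y$. By homogeneity all the sets $\Sigma_y$ are closed and discrete.

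If they are singletons, then $T'=L$ is a circle factor of $X$. Otherwise let $R\subset L\times L$ be the set of pairs $(\ell,\ell')$ such that $\ell'$ is the successor of $\ell$ in some $\Sigma_y$. This is a single $G$-orbit, and it is closed. Indeed, take a convergent sequence of such pairs, from sets $\Sigma_{y_k}$. By compactness of $X$ we may assume that $y_k=g_ky$ with $g_k\to e$. The translates of the pairs by $g_k^{-1}$ converge in the discrete set $\Sigma_y^2$, so they are eventually constant.

For $\ell\in L$, the set $\{\ell':(\ell,\ell')\in R\}$ is therefore a closed orbit of the stabilizer of $\ell$ which does not contain $\ell$. Its first point after $\ell$ is fixed by this stabilizer, so it is its only point. The same applies to predecessors. Hence $R$ is the graph of a homeomorphism $\sigma$ of $L$ which commutes with $G$, and whose orbits are the sets $\Sigma_y$. Then $T'=L/\sigma$ is a circle factor of $X$.

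In both cases $\lambda$ induces an equivariant local homeomorphism $Z\to T'$ which takes $a$ to the image of $y_0$. By Corollary \ref{c:free}, all sequences of distinct points near this image are free over $\emptyset$. This excludes the Lie groups in the theorem of Giblin and Markovic. So $T'$ finitely covers a circle factor $\pi:X\to T$ on which $G$ acts as a dense subgroup of $H_+(T)$. Sequences of distinct points near $\pi(y_0)$ are again free, and every finite subset of $T$ can be moved near $\pi(y_0)$. Thus $T$ is standard. Finally, $\pi(y_0)\in\hull{B,a}\setminus\hull B$, so Lemma \ref{l:link}.2 provides the link.
\end{proof}

\section{The structure of tame homogeneous systems}\label{s:proof}

Let $\pi_i:X\to T_i$, $1\le i\le n$, be all the standard circles; possibly $n=0$. Identify each $T_i$ with $\T$ and put $\pi=(\pi_1,\dots,\pi_n)$. We also regard $\pi(y)$ as a tuple of points. Let $\theta:\oG\to H_+(\T)^n$ be the induced continuous homomorphism and let $N=\ker\theta$.

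\begin{lem}\label{l:vert}
There are a nonempty finite set $F\subset X$ and a comeager set $Y\subset X$ such that $y\in\hull{F,\pi(y)}$ for all $y\in Y$.
\end{lem}

\begin{proof}
We first show that an orbit contained in a fiber $\pi^{-1}(c)$ is rigid. Otherwise, by Theorem \ref{t:line}, the fiber contains a line $Z$, over a set which we may assume to meet $X$. By Lemma \ref{l:standard}.2, the union $\tau_i$ of all links from subintervals of $Z$ into $T_i$ is a continuous, locally injective map on an open subset of $Z$. Shrinking $n$ times, we find a nondegenerate compact interval $J\subset Z$ such that each $\tau_i$ is either defined nowhere on $J$, or defined on all of $J$ with $c_i\notin\tau_i(J)$. Take $z_0$ in the interior of $J$, and take $\eps$ so small that $\pi_i(B(z_0,\eps))$ misses $\tau_i(J)$ for all $i$. This contradicts Theorem \ref{t:circle}.

In particular each orbit $G_{\pi(y)}y$ is rigid. By Lemma \ref{l:rigid}, the sets $Y_m=\{y\in X:y\in\hull{F_m,\pi(y)}\}$ cover $X$. They are coanalytic, so one of them is comeager in a nonempty open set $O$. Cover $X$ by finitely many translates $g_jO$. Put $F=\bigcup_jg_jF_m$ and $Y=\bigcup_jg_jY_m$.
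\end{proof}

Fix such $F$ and $Y$. Let $A_i=\hull F\cap T_i$, a nonempty finite set. Let $\Lambda$ be the group of all $f\in H_+(\T)^n$ such that each $f_i$ fixes $A_i$ pointwise. Every $f\in\Lambda$ is the endpoint of a path in $\Lambda$, namely the linear isotopy, which fixes all the fixed points of $f$.

\begin{lem}\label{l:iso} \
\begin{enumerate}
\item $\theta$ induces an isomorphism of topological groups $P(G_F)\to P(\Lambda)$.
\item If $\gamma\in P(G_F)$ and $\theta\gamma$ fixes $c\in\T^n$, then $\gamma$ fixes $\pi^{-1}(c)$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{l:standard}.4, the $G_F$-orbit of any tuple of points from $\bigcup_iT_i$ is its entire $\Lambda$-orbit. This set is locally closed, so by the theorem of Effros the orbit has its usual topology.

Given $\eps>0$, take a tuple $E$ as in Corollary \ref{c:block} with all its entries in $Y$. Let $\gamma\in P(G_F)$. If $\theta\gamma$ is small enough, then by Theorem \ref{t:lift} the path $\gamma\,\pi(E)$ lifts to a path $u$ in $G_F$ with $\|u(t)\|<\eps$. The path $u^{-1}\gamma$ fixes $F$ and $\pi(E)$, hence also $E$. Therefore $\|\gamma(t)\|\le2\eps$. So our homomorphism is a topological embedding of Polish groups, and its image is closed.

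The image is also dense. Given $f\in P(\Lambda)$, take a finite set $E'$ which is very dense in $\bigcup_iT_i$, and lift the path $f(t)E'$ to a path $\gamma$ in $G_F$. Then $\theta\gamma$ agrees with $f$ on $E'$. By monotonicity it is uniformly close to $f$.

(2) If $\theta\gamma$ fixes an open neighborhood $O$ of $c$, then $\gamma$ fixes $Y\cap\pi^{-1}O$, which is dense in $\pi^{-1}O$. In general $\theta\gamma$ is a limit of paths of this kind. To see this, compress its action on each arc of $T_i\setminus(A_i\cup\{c_i\})$ affinely into a slightly smaller arc. Now use (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We already know that $n\le d$. Let $S$ be the path connected group generated by the groups $G_{gF}$, $g\in G$.

\step{$N$ commutes with $S$.} Let $k\in N$ and $\gamma\in P(G_F)$. By Lemma \ref{l:iso}.2, $\gamma$ fixes the fibers through the points of $F$. So $k\gamma k^{-1}\in P(G_F)$. This path has the same image under $\theta$ as $\gamma$, hence equals $\gamma$. Since $N$ is normal, it commutes with all the groups $G_{gF}$.

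\step{$\theta(S)=H_+(\T)^n$.} A generic $g\in G$ satisfies $gA_i\cap A_i=\emptyset$ for all $i$. Fix such an element, and surround the points of each $A_i$ by small disjoint closed arcs which miss $gA_i$. For $f\in H_+(\T)^n$ near $e$, let $f'\in\Lambda$ agree with $f$ outside these arcs and be affine on each half of each arc. Then
$$
f=f'f'',\qquad f'\in\Lambda=\theta(G_F),\qquad f''\in\theta(g)\Lambda\theta(g)^{-1}=\theta(G_{gF}),
$$
and both factors depend continuously on $f$. As $H_+(\T)^n$ is connected, the assertion follows. Consequently $\pi$ is onto, $\oG=NS$, and $S$ is normal.

\step{The orbits of $N$ are the fibers.} Since $S$ permutes the fibers transitively and commutes with $N$, the group $N$ acts faithfully on each fiber. As $G_F$ fixes a fiber pointwise, $G_F\cap N=\{e\}$. Thus $\theta:G_F\to\Lambda$ is an isomorphism of Polish groups. Lifting $f'$ to $G_F$ and $f''$ to $G_{gF}$, and multiplying, we get a continuous local section $\zeta$ of $\theta:G\to H_+(\T)^n$. It takes values in $S$, and $\zeta(e)=e$.

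Fix $c\in\T^n$ with coordinates outside the arcs, and let $X_c=\pi^{-1}(c)$. If $f$ fixes $c$, then so do $f'$ and $f''$, and $\zeta(f)$ fixes $X_c$ pointwise by Lemma \ref{l:iso}. The stabilizer of $c$ in $H_+(\T)^n$ is connected. Hence
\begin{equation}\label{e:fiber}
\text{each }f\text{ with }fc=c\text{ has a lift in }S\text{ which fixes }X_c\text{ pointwise.}
\end{equation}
So an element of $\oG$ which preserves $X_c$ acts there as an element of $N$. Therefore $N$ is transitive on $X_c$, and by normality on every fiber. Applying $\zeta$ to small rotations we see that $\pi$ is a locally trivial bundle. In particular $X_c$ is locally connected.

\step{$N$ is a Lie group.} A path in $N$ which fixes $F$ is trivial. So $N^\circ$ is a Lie group, by Corollary \ref{c:lift}.2. Conjugation is a continuous action of $N$ on $P(N)$, hence on $N^\circ$. It defines a continuous homomorphism of $N$ into the Lie group $\Aut(N^\circ)$. Let $W$ be a symmetric neighborhood of $e$ in $N$ whose image is relatively compact.

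For a small path $\gamma$ in $G$, the path $\zeta(\theta\gamma)^{-1}\gamma$ is small and lies in $N$. So a point $y'$ close to $y\in X$ can be written as $y'=suy$, with $s\in S$ and $u\in N^\circ$ close to $e$. For $k\in W$ we have
$$
ky'=s\,(kuk^{-1})\,ky,
$$
and $kuk^{-1}$ is close to $e$ uniformly in $k$. Thus $W=W^{-1}$ is equicontinuous, and the closed group $N$ is locally compact. It acts faithfully and transitively on $X_c$, so it is a Lie group by the theorem of Montgomery and Zippin. It follows that $X_c$ and $X$ are manifolds.
\end{proof}

\section{Some consequences}\label{s:cons}

\subsection{When is the group a Lie group?}

A system is \emph{prime} if its only factors are itself and a point.

\begin{cor}\label{c:Lie}
Let $(G,X)$ be as in Theorem \ref{t:main}.
\begin{enumerate}
\item If $H^1(X;\Z)=0$, for instance if $X$ is a sphere or a projective space of dimension at least $2$, then $\oG$ is a Lie group.
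\item If the system is prime, then either $\oG$ is a Lie group or $(\oG,X)$ is isomorphic to the c-ordered system $(H_+(\T),\T)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $n=0$, then $\oG=N$. Let $n\ge1$. The map $\pi_1:X\to\T$ is open and $X$ is compact, so $\pi_1$ does not lift to $\R$. Hence $H^1(X;\Z)\ne0$. If the system is prime, then $\pi_1$ is an isomorphism.
\end{proof}

\subsection{Proximal systems}

A \emph{flag manifold} is a system $(L,L/P)$, where $L$ is a connected semisimple Lie group with trivial center and no compact factors, and $P$ is a parabolic subgroup. We assume that the action is faithful, and allow $L$ to be trivial.

\begin{thm}\label{t:prox}
Let $G\subset H(X)$ be path connected and transitive, where $X$ is a finite dimensional compact metric space. The following conditions are equivalent:
\begin{enumerate}
\item $(G,X)$ is tame and proximal.
\item $(\oG,X)$ is isomorphic to $(H_+(\T)^n\times L,\ \T^n\times L/P)$ for some $n\ge0$ and some flag manifold $(L,L/P)$.
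\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). A minimal proximal system has no nontrivial automorphisms, so the central subgroup $N\cap S$ is trivial. Hence $\oG\cong H_+(\T)^n\times N$, and $N$ is connected. By \eqref{e:fiber}, the map $(\theta(s)c,y)\mapsto sy$ is a well defined isomorphism of $\T^n\times X_c$ onto $X$.

The system $(N,X_c)$ is minimal, proximal and tame. Its enveloping semigroup contains a constant map, which is the pointwise limit of a sequence from $N$. By dominated convergence the system is strongly proximal. By Furstenberg's theorem \cite{Fu} (see also \cite{Gl-book}), a faithful minimal strongly proximal system of a connected Lie group is a flag manifold.

(2) $\Rightarrow$ (1). Each factor is proximal, and both properties pass to products. The circle is tame by \cite{GM-c}. A flag manifold embeds equivariantly in a projective space. Every sequence of projective transformations has a pointwise convergent subsequence: normalize the matrices, pass to a limit, and repeat on the kernel of the limit.
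\end{proof}

\subsection{When is the universal system $M(G)$ tame?}

\begin{thm}\label{t:MG}
Let $G$ be a path connected Polish group such that $M(G)$ is tame, metrizable and finite dimensional. Let $\oG$ be the closure of the image of $G$ in $H(M(G))$. Then $\oG$ has a compact normal Lie subgroup $N$ which acts freely on $M(G)$, and
$$
(\oG/N,\ M(G)/N)\cong(H_+(\T)^n,\ \T^n)
$$
for some $n\ge0$. In particular, if $G$ is not amenable, then it has a continuous homomorphism onto a dense subgroup of $H_+(\T)$.
\end{thm}

\begin{proof}
By the open mapping theorem $G=G^\circ$ as topological groups. Since $X=M(G)$ is metrizable, it has a comeager orbit \cite{BMT}. By Theorem \ref{t:lift} this orbit is $\sigma$-compact, so it is open. By minimality it is all of $X$. Thus Theorem \ref{t:main} applies. It remains to show that $N$ is compact and acts freely.

The group $C=N\cap\overline S$ is central in $\oG=NS$. A closed subgroup which commutes with a transitive Polish group acts freely and, by the theorem of Effros, equicontinuously. So $C$ is compact. Consider the Lie group $Q=\oG/\overline S\cong N/C$. Its universal minimal system is a minimal $G$-system, hence a factor of $X$, hence metrizable. A locally compact group with a metrizable universal minimal system is compact \cite[Appendix 2]{KPT}. So $Q$ and $N$ are compact, and $Q$ is itself a factor of $X$. An element of $N$ with a fixed point in $X$ is therefore trivial in $Q$. It lies in $C$, so it equals $e$.

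If $n=0$, then $M(G)$ is a compact group, and its Haar measure shows that $G$ is amenable.
\end{proof}

\begin{remarks} \
\begin{enumerate}
\item Finite dimensionality cannot be dropped in Theorem \ref{t:main}. The group $SL_3(\R)^{\N}$ acts tamely and transitively on the countable power of the projective plane.
\item Transitivity cannot be weakened to minimality. The group of increasing homeomorphisms of $\R$ which commute with the integer translations acts minimally on the dyadic solenoid, which is not a manifold. This action is tame by Helly's selection theorem.
\item Outside the proximal case we do not decide which transitive actions of Lie groups are tame. Some are not: the action of $SL_2(\R)$ on its quotient by a cocompact lattice has elements of positive entropy.
\end{enumerate}
\end{remarks}

\begin{question}
Let a closed subgroup of $H(X)$ act transitively and tamely on a closed connected manifold $X$. Must its identity path component act transitively?
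\end{question}

\end{document}
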